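\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Cb}{{\bf C}}
\newcommand{\Vb}{{\bf V}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\apart}{\mathrel{\#}}

\begin{document}

\title[Intrinsic characterization of quantum metrics]
      {A short proof of the intrinsic characterization of quantum metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Kuperberg and
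Weaver that quantum pseudometrics on a von Neumann algebra are equivalent
to quantum distance functions. The hard direction is reduced to a direct
sum of vectors and one application of the Hahn-Banach theorem. The argument
needs no joint continuity hypothesis, and so it also shows that the openness
condition in Weaver's definition of an intrinsic quantum relation is
redundant.
\end{abstract}

\maketitle

A metric on a set can be specified by saying which operators move mass a
distance at most $t$, for each $t$, or by giving the distance between any
two subsets. Kuperberg and Weaver \cite{KW} took the first description as
their definition of a quantum pseudometric on a von Neumann algebra
$\Mx \subseteq \Bc(H)$. Their main theorem (\cite{KW}, Theorem 2.45) says
that the second description remains available, provided subsets are replaced
by projections in $\Mx \overline{\otimes} \Bc(l^2)$. Its difficulty lies in
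a single existence statement. Given an abstract distance function and two
projections at distance less than $t$, one must produce an operator that
links these two projections but links no pair at distance greater than $t$.

In \cite{KW} this operator is supplied by Weaver's intrinsic characterization
of quantum relations (\cite{W}, Theorem 2.32), the principal result of a
companion paper. Later treatments of quantum relations by
Gonz\'alez-P\'erez \cite{GP} and by Braga, Eisner, and Sherman \cite{BES}
quote that result. The other closely related theorem is an earlier
reflexivity criterion for bilattices, due to Shulman and Turowska
(\cite{ST}, Theorem 5.1). Both theorems assume that a relation passes to
limits in its two variables simultaneously. Weaver requires the unrelated
pairs of projections to form a closed set, and he reaches his theorem after
an approximation lemma for spectral projections of weak operator limits
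(\cite{W}, Lemma 2.31). Shulman and Turowska require a set of pairs of
vectors to be norm closed, a condition they call stability, which has to be
verified before their criterion can be applied.

We show that this part of the work can be omitted. The aim is to prove that
the vector functionals which ought to annihilate the desired operator form a
closed subspace of the predual of $\Bc(H)$. For this it is enough to sum an
absolutely convergent series of them, and the sum is represented by a direct
sum of vectors. The only limit involved is taken with one variable held
fixed, where closedness is just preservation of joins. The whole argument
takes about half a page (Theorem \ref{vectors}). With it we prove the theorem
of Kuperberg and Weaver in full (Theorem \ref{main}), and as a byproduct we
replace the topological axioms of \cite{KW} and \cite{W} by order-theoretic
ones (Corollaries \ref{order} and \ref{open}). We have not found these
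corollaries in the literature.

The plan of applying duality to a space of vector functionals is not ours.
It is the plan of (\cite{ST}, Theorem 5.1), whose proof also contains the
cyclic projection and the isometries with orthogonal ranges that we use in
Theorem \ref{vectors}. Our contribution is to obtain closedness of that
space with no stability or openness hypothesis. The easier parts of
Theorem \ref{main} are proven essentially as in \cite{KW} and
(\cite{W}, Lemma 2.8); we include them so that no result of those papers
has to be assumed.

Hilbert spaces are complex and need not be separable, and all projections
are self-adjoint. In $[0,\infty]$ we take $\inf \emptyset = \infty$ and
$\sup \emptyset = 0$. Results of \cite{KW}, \cite{ST}, and \cite{W} are
numbered as in the arXiv versions.

\tableofcontents

\section{Relations on vectors and projections}

This section contains the existence statement described above. We prove it
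first for a relation between vectors, where the algebra $\Mx$ plays no part,
and then translate it into the language of projections.

\subsection{Notation}
Fix a von Neumann algebra $\Mx \subseteq \Bc(H)$, put $K = H \otimes l^2$,
and write $\Pc$ for the projection lattice of
$\Mx \overline{\otimes} \Bc(l^2)$. We let $\Bc(H)$ act on $K$ through the
first factor and abbreviate $A \otimes I$ to $A$. The range projection of an
operator $X$ is written $[X]$. For $v,w \in K$ define a functional on
$\Bc(H)$ by
$$\omega_{v,w}(A) = \langle Aw,v\rangle.$$

Besides the Hahn-Banach theorem we need two textbook facts (\cite{Tak},
Chapters II and IV).
\begin{quote}
\noindent (F1) A closed subspace of $K$ is invariant for $\Mx'$ if and only
if the projection onto it belongs to $\Pc$. In particular, the projection
onto a closed $\Bc(H)$-invariant subspace belongs to $I \otimes \Bc(l^2)$.

\noindent (F2) The weak* continuous functionals on $\Bc(H)$ are the
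$\omega_{v,w}$, and they form a Banach space $\Bc(H)_*$ with dual $\Bc(H)$.
Each $\omega \in \Bc(H)_*$ can be written as $\omega_{v,w}$ with
$\|v\|^2 = \|w\|^2 = \|\omega\|$.
\end{quote}
The first is the formula
$(\Mx' \otimes I)' = \Mx \overline{\otimes} \Bc(l^2)$ and its special case
$\Mx = \Cb I$. For the last assertion of the second, write
$\omega(A) = {\rm tr}(AT)$, take a singular value decomposition
$T = \sum s_k \langle \cdot, x_k\rangle y_k$, and set
$v = \sum \sqrt{s_k}\, x_k \otimes e_k$ and
$w = \sum \sqrt{s_k}\, y_k \otimes e_k$, where $\{e_k\}$ is the standard
basis of $l^2$.

\subsection{Vectors}
In the application, the relation $v \apart w$ of the next definition will
mean that the supports of $v$ and $w$ are at least $t$ units apart.

\begin{defi}\label{sepdef}
A {\it separation relation} is a binary relation $\apart$ on $K$ such that
\begin{quote}
\noindent (a) $\{w: v \apart w\}$ is a closed linear subspace of $K$ for
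each $v \in K$

\noindent (b) $v \apart Bw$ $\Leftrightarrow$ $B^*v \apart w$, for all
$v,w \in K$ and $B \in I \otimes \Bc(l^2)$.
\end{quote}
\end{defi}

Any set of operators $\Vc \subseteq \Bc(H)$ gives an example, in which
$v \apart w$ means that $v$ is orthogonal to $\Vc w$. We now show that there
are no others.

\begin{theo}\label{vectors}
Let $\apart$ be a separation relation and suppose $v_0 \apart w_0$ fails.
Then some $A \in \Bc(H)$ satisfies $\langle Aw_0,v_0\rangle \neq 0$, while
$\langle Aw,v\rangle = 0$ whenever $v \apart w$.
\end{theo}

\begin{proof}
Let $\Ec = \{\omega_{v,w}: v \apart w\}$. By (a), this set contains $0$ and
is stable under scalar multiplication. Choose isometries
$S_1, S_2, \ldots \in I \otimes \Bc(l^2)$ with mutually orthogonal ranges.
If $(v_n)$ and $(w_n)$ are square summable sequences in $K$, then their
direct sums $v = \sum S_nv_n$ and $w = \sum S_nw_n$ satisfy
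\begin{equation}\label{sums}
\omega_{v,w} = \sum \omega_{v_n,w_n}\qquad\hbox{and}\qquad
v \apart S_nw_n\ \Leftrightarrow\ v_n \apart w_n.
\end{equation}
The equality holds because the $S_n$ commute with $\Bc(H)$, and the
equivalence is (b) together with $S_n^*v = v_n$.

First, {\it $\omega_{v,w} = 0$ implies $v \apart w$}. Indeed, the projection
$B$ onto the closure of $\Bc(H)v$ lies in $I \otimes \Bc(l^2)$ by (F1), and
$Bv = v$ and $Bw = 0$. So $v \apart Bw$ by (a), and then $v \apart w$ by (b).

Next, {\it $\omega_{v_1,w_1} \in \Ec$ implies $v_1 \apart w_1$}. To see
this, choose $v_2 \apart w_2$ with $\omega_{v_2,w_2} = -\omega_{v_1,w_1}$
and put $v = S_1v_1 + S_2v_2$ and $w = S_1w_1 + S_2w_2$. Then
$\omega_{v,w} = 0$, so $v \apart w$. Also $v \apart S_2w_2$ by (\ref{sums}).
Subtracting gives $v \apart S_1w_1$, that is, $v_1 \apart w_1$.

Finally, {\it $\Ec$ is a closed subspace of $\Bc(H)_*$}. Let
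$\omega_n \in \Ec$ with $\sum \|\omega_n\| < \infty$, and use (F2) to write
$\omega_n = \omega_{v_n,w_n}$ with $\|v_n\|^2 = \|w_n\|^2 = \|\omega_n\|$.
By the last paragraph $v_n \apart w_n$. Form the direct sums $v$ and $w$.
Then $v \apart S_nw_n$ for every $n$ by (\ref{sums}), so $v \apart w$ by (a),
and therefore $\sum \omega_n = \omega_{v,w} \in \Ec$. In particular $\Ec$ is
a subspace. It is closed because every point in the closure of a subspace is
the sum of an absolutely convergent series of elements of that subspace.

Thus $\omega_{v_0,w_0}$ lies outside the closed subspace $\Ec$, and the
Hahn-Banach theorem provides $A \in (\Bc(H)_*)^* = \Bc(H)$ which annihilates
$\Ec$ but not $\omega_{v_0,w_0}$.
\end{proof}

\subsection{Projections}
For $v \in K$ let $P_v$ be the projection onto the closure of $\Mx'v$. By
(F1) it is the smallest element of $\Pc$ whose range contains $v$. Hence
\begin{equation}\label{supports}
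P = \bigvee_{v \in \ran(P)} P_v\qquad\hbox{and}\qquad P_{Bv} = [BP_v]
\end{equation}
for $P \in \Pc$ and $B \in I \otimes \Bc(l^2)$, the latter because
$\Mx'Bv = B\Mx'v$. These two identities are all that is needed to pass from
vectors to projections.

\begin{prop}\label{projections}
Suppose $\Zc \subseteq \Pc^2$ satisfies
\begin{quote}
\noindent (a) $(\bigvee P_\lambda, \bigvee Q_\kappa) \in \Zc$
$\Leftrightarrow$ every $(P_\lambda, Q_\kappa) \in \Zc$

\noindent (b) $(P,[BQ]) \in \Zc$ $\Leftrightarrow$ $([B^*P],Q) \in \Zc$
\end{quote}
for all (possibly empty) families $\{P_\lambda\}$ and $\{Q_\kappa\}$ in
$\Pc$, all $P,Q \in \Pc$, and all $B \in I \otimes \Bc(l^2)$. If
$(P_0,Q_0) \in \Pc^2$ does not belong to $\Zc$, then some $A \in \Bc(H)$
satisfies $P_0AQ_0 \neq 0$, while $PAQ = 0$ for all $(P,Q) \in \Zc$.
\end{prop}

\begin{proof}
Declare that $v \apart w$ if $(P_v,P_w) \in \Zc$. By (a) and
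(\ref{supports}),
\begin{equation}\label{ranges}
(P,Q) \in \Zc\quad\Leftrightarrow\quad
v \apart w\hbox{ for all }v \in \ran(P),\ w \in \ran(Q).
\end{equation}
Fix $v$ and let $Q = \bigvee\{P_w: v \apart w\}$. Then $(P_v,Q) \in \Zc$
by (a), so (\ref{ranges}) shows that $\{w: v \apart w\} = \ran(Q)$, a closed
subspace. Condition (b) of Definition \ref{sepdef} is the present
condition (b) for the pair $(P_v,P_w)$, by (\ref{supports}). So $\apart$ is
a separation relation.

By (\ref{ranges}), $v_0 \apart w_0$ fails for some $v_0 \in \ran(P_0)$ and
$w_0 \in \ran(Q_0)$. Let $A$ be the operator given by Theorem \ref{vectors}.
Then $P_0AQ_0 \neq 0$, and (\ref{ranges}) yields $PAQ = 0$ for all
$(P,Q) \in \Zc$.
\end{proof}

\section{Quantum metrics}

We now recall the two notions to be compared and prove that they are
equivalent. What remains after Proposition \ref{projections} is mostly a
direct check of the axioms.

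\subsection{Basic definitions}
The first notion refers to the Hilbert space on which $\Mx$ acts, and the
second does not.

\begin{defi}
(\cite{KW}, Definitions 2.1 and 2.3)
A {\it quantum pseudometric} on $\Mx$ is a family $\Vb = \{\Vc_t\}$,
$0 \leq t < \infty$, of weak* closed self-adjoint subspaces of $\Bc(H)$ with
$$\Mx' \subseteq \Vc_0,\qquad \Vc_s\Vc_t \subseteq \Vc_{s+t},\qquad
\Vc_t = \bigcap_{r > t}\Vc_r$$
for all $s,t \geq 0$. Its {\it displacement gauge} is
$D(A) = \inf\{t: A \in \Vc_t\}$.
\end{defi}

The spaces $\Vc_t$ increase with $t$, contain $I$, and satisfy
$\Mx'\Vc_t\Mx' \subseteq \Vc_t$.

\begin{defi}\label{qdf}
(\cite{KW}, Definition 2.7)
A map $\rho: \Pc^2 \to [0,\infty]$ is a {\it quantum distance function} on
$\Mx$ if
\begin{quote}
\noindent (i) $\rho(P,0) = \infty$

\noindent (ii) $\rho(P,Q) = 0$ whenever $PQ \neq 0$

\noindent (iii) $\rho(P,Q) = \rho(Q,P)$

\noindent (iv) $\rho(P \vee Q,R) = \min\{\rho(P,R),\rho(Q,R)\}$

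\noindent (v) $\rho(P,R) \leq \rho(P,Q) +
\sup\{\rho(\tilde{Q},R): Q\tilde{Q} \neq 0\}$

\noindent (vi) $\rho(P,[BQ]) = \rho([B^*P],Q)$

\noindent (vii) $\limsup \rho(P_\lambda,Q_\lambda) \leq \rho(P,Q)$ whenever
$P_\lambda \to P$ and $Q_\lambda \to Q$ in the weak operator topology.
\end{quote}
Here all projections range over $\Pc$, and $B$ ranges over
$I \otimes \Bc(l^2)$.
\end{defi}

Our only use of axiom (vii) is in the following lemma, which is noted in
\cite{KW} just after the definition.

\begin{lemma}\label{joins}
A quantum distance function satisfies
\begin{equation}\label{joinrule}
\rho\left(\bigvee P_\lambda, \bigvee Q_\kappa\right) =
\inf_{\lambda,\kappa} \rho(P_\lambda,Q_\kappa)
\end{equation}
for all (possibly empty) families in $\Pc$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that
$\rho(\bigvee P_\lambda, Q) = \inf \rho(P_\lambda,Q)$. For finite families
this follows from (i), (iii), and (iv). In particular $\rho$ is decreasing
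in each variable, which gives $\leq$ in general. Since the finite joins of
the $P_\lambda$ converge strongly to $\bigvee P_\lambda$, (vii) gives $\geq$.
\end{proof}

One more piece of notation will be convenient for the triangle inequality.
If $\Vc \subseteq \Bc(H)$ satisfies $\Mx'\Vc \subseteq \Vc$ and $R \in \Pc$,
let $[\Vc R]$ be the projection onto the closed span of $\Vc\,\ran(R)$. It
belongs to $\Pc$ by (F1), and for any $X \in \Bc(K)$ we have $X[\Vc R] = 0$
if and only if $X\Vc R = 0$.

\subsection{Intrinsic characterization}
We can now prove the theorem of Kuperberg and Weaver.

\begin{theo}\label{main}
(\cite{KW}, Theorem 2.45)
For any von Neumann algebra $\Mx \subseteq \Bc(H)$, the formulas
\begin{eqnarray*}
\rho_\Vb(P,Q) &=& \inf\{D(A): A \in \Bc(H),\ P(A \otimes I)Q \neq 0\}\cr
\Vc^\rho_t &=& \{A \in \Bc(H): P(A \otimes I)Q = 0\hbox{ whenever }
\rho(P,Q) > t\}
\end{eqnarray*}
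define mutually inverse bijections $\Vb \mapsto \rho_\Vb$ and
$\rho \mapsto \Vb_\rho = \{\Vc^\rho_t\}$ between the quantum pseudometrics
on $\Mx$ and the quantum distance functions on $\Mx$.
\end{theo}

\begin{proof}
Let $\Vb$ be a quantum pseudometric and write $\rho = \rho_\Vb$. Then
$\rho(P,Q) = \inf\{t: P\Vc_tQ \neq 0\}$, so
\begin{equation}\label{sandwich}
\rho(P,Q) < t\quad\Rightarrow\quad P\Vc_tQ \neq 0
\quad\Rightarrow\quad \rho(P,Q) \leq t.
\end{equation}
We first check that {\it $\rho_\Vb$ is a quantum distance function}.
Axiom (i) is clear, (ii) holds because $I \in \Vc_0$, (iii) because
$\Vc_t^* = \Vc_t$, and (iv) because $(P \vee Q)AR = 0$ exactly when
$PAR = QAR = 0$. For (vi), each of the conditions $PA[BQ] = 0$ and
$[B^*P]AQ = 0$ is equivalent to the vanishing of $PABQ = PBAQ$. For (vii),
weak operator convergence of projections to a projection implies strong
convergence, as one sees by expanding $\|P_\lambda u - Pu\|^2$. Thus
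$P_\lambda AQ_\lambda \to PAQ$ strongly for each $A$. So $P\Vc_tQ \neq 0$
implies that eventually $P_\lambda\Vc_tQ_\lambda \neq 0$, and (vii) follows
from (\ref{sandwich}).

In (v) we may assume the right side is finite. Take $s > \rho(P,Q)$, take
$t$ greater than the supremum in (v), and let $\tilde{Q} = [\Vc_sP]$. Since
$Q\Vc_sP \neq 0$ we have $Q\tilde{Q} \neq 0$. Hence $\rho(R,\tilde{Q}) < t$,
so $R\Vc_t\tilde{Q} \neq 0$, so $R\Vc_t\Vc_sP \neq 0$. This gives
$\rho(P,R) \leq s + t$, as required.

Next we show that {\it $\Vb_{\rho_\Vb} = \Vb$}. Still writing
$\rho = \rho_\Vb$, we have $\Vc_t \subseteq \Vc^\rho_t$ by (\ref{sandwich}).
If $A \not\in \Vc_t$ then $A \not\in \Vc_s$ for some $s > t$. As $\Vc_s$ is
weak* closed, the Hahn-Banach theorem and (F2) give a functional
$\omega_{v,w}$ that vanishes on $\Vc_s$ but not at $A$. Since
$\Mx'\Vc_s\Mx' \subseteq \Vc_s$, it follows that $P_v\Vc_sP_w = 0$, and so
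$\rho(P_v,P_w) \geq s > t$. But $P_vAP_w \neq 0$, so $A \not\in \Vc^\rho_t$.

Now let $\rho$ be an arbitrary quantum distance function and write
$\Vc_t = \Vc^\rho_t$. By definition,
\begin{equation}\label{half}
P\Vc_tQ \neq 0\quad\Rightarrow\quad \rho(P,Q) \leq t.
\end{equation}
We check that {\it $\Vb_\rho$ is a quantum pseudometric}. Each $\Vc_t$ is an
intersection of kernels of functionals $\omega_{v,w}$, hence a weak* closed
subspace. It is self-adjoint by (iii) and contains $I$ by (ii). Since $\Mx'$
commutes with $\Pc$ we have $\Mx'\Vc_t \subseteq \Vc_t$, and in particular
$\Mx' \subseteq \Vc_0$. Also $\Vc_t = \bigcap_{r > t}\Vc_r$, because
$\rho(P,Q) > t$ if and only if $\rho(P,Q) > r$ for some $r > t$. Finally,
suppose $P\Vc_s\Vc_tR \neq 0$ and let $Q = [\Vc_tR]$. Then $P\Vc_sQ \neq 0$,
and $\tilde{Q}\Vc_tR \neq 0$ whenever $Q\tilde{Q} \neq 0$. So (v) and
(\ref{half}) yield $\rho(P,R) \leq s + t$. This proves that
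$\Vc_s\Vc_t \subseteq \Vc_{s+t}$.

It remains to show that {\it $\rho_{\Vb_\rho} = \rho$}. The inequality
$\geq$ follows from (\ref{half}). For the other, suppose
$\rho(P_0,Q_0) < t < \infty$ and let
$$\Zc = \{(P,Q) \in \Pc^2: \rho(P,Q) \geq t\}.$$
By (\ref{joinrule}) and (vi), Proposition \ref{projections} applies to $\Zc$.
The operator $A$ that it produces belongs to $\Vc_t$ and satisfies
$P_0AQ_0 \neq 0$, so $\rho_{\Vb_\rho}(P_0,Q_0) \leq t$. Letting $t$ decrease
to $\rho(P_0,Q_0)$ finishes the proof.
\end{proof}

\subsection{The topological axioms}
The proof did not use the full force of axiom (vii), and so it yields a
description of quantum pseudometrics in which no operator topology appears.

\begin{coro}\label{order}
In Definition \ref{qdf}, axioms (i), (iv), and (vii) may be replaced by the
single identity (\ref{joinrule}).
\end{coro}

\begin{proof}
The original axioms imply (\ref{joinrule}) by Lemma \ref{joins}. Conversely,
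the last two paragraphs of the proof of Theorem \ref{main} use only (ii),
(iii), (v), (vi), and (\ref{joinrule}). Any $\rho$ with these properties is
therefore of the form $\rho_\Vb$ for a quantum pseudometric $\Vb$, and hence
satisfies all seven axioms.
\end{proof}

Similarly, Weaver's {\it intrinsic quantum relations} (\cite{W},
Definition 2.24) are the subsets of $\Pc^2$ which satisfy the three conditions
below and in addition are open for the weak operator topology. We recover the
hard direction of (\cite{W}, Theorem 2.32) without the additional assumption.

\begin{coro}\label{open}
Suppose $\Rc \subseteq \Pc^2$ satisfies
\begin{quote}
\noindent (i) $(0,0) \not\in \Rc$

\noindent (ii) $(\bigvee P_\lambda, \bigvee Q_\kappa) \in \Rc$
$\Leftrightarrow$ some $(P_\lambda,Q_\kappa) \in \Rc$

\noindent (iii) $(P,[BQ]) \in \Rc$ $\Leftrightarrow$ $([B^*P],Q) \in \Rc$
\end{quote}
for all nonempty families in $\Pc$, all $P,Q \in \Pc$, and all
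$B \in I \otimes \Bc(l^2)$. Let $\Vc$ consist of those $A \in \Bc(H)$ for
which $PAQ = 0$ whenever $(P,Q) \not\in \Rc$. Then
$$\Rc = \{(P,Q) \in \Pc^2: P\Vc Q \neq 0\}.$$
In particular, $\Rc$ is open.
\end{coro}

\begin{proof}
Taking $B = 0$ in (iii) and using (i) shows that $\Rc$ contains no pair of the
form $(P,0)$ or $(0,Q)$. So the complement of $\Rc$ satisfies the hypotheses
of Proposition \ref{projections}, and this gives the inclusion $\subseteq$.
The inclusion $\supseteq$ holds by the definition of $\Vc$. Finally, each set
$\{(P,Q): PAQ \neq 0\}$ is open, as we saw when verifying axiom (vii) in the
proof of Theorem \ref{main}, and $\Rc$ is a union of such sets.
\end{proof}

\end{document}
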